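\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\Cay{\mathrm{Cay}}
\newcommand\Haar{\mathrm{Haar}}
\newcommand\Dih{\mathrm{Dih}}

\begin{document}

\title[Generalized dihedral Cayley digraphs are Hamiltonian]{A short proof that generalized dihedral Cayley digraphs are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Ou, Qin, Xia and Yuan showed that connected Cayley digraphs on generalized dihedral groups have directed Hamilton cycles. Their proof combines three earlier Hamiltonicity theorems with estimates for Farey fractions and a computer verification. We give a short, self-contained proof that needs none of these. The idea is to lift a spanning theta subgraph of an abelian Cayley digraph to a Hamilton cycle of a Haar graph.

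\textit{Key words:} Hamilton cycle; Cayley digraph; generalized dihedral group; Haar graph; lollipop method.

\textit{MSC2020:} 05C45, 05C25, 05C20.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider only finite groups and graphs. If $S$ is a set of nonidentity elements of a group $G$, then the \emph{Cayley digraph} $\Cay(G,S)$ has an arc $g\to sg$ for each $g\in G$ and $s\in S$. It is connected exactly when $S$ generates $G$, and we regard it as a graph when $S=S^{-1}$. For a nontrivial abelian group $A$, the \emph{generalized dihedral group} $\Dih(A)$ is the extension of $A$ by an involution that inverts $A$. Cyclic groups $A$ give the dihedral groups.

A well-known problem, which grew out of a question of Lov\'asz, asks whether all connected Cayley graphs on at least three vertices are Hamiltonian; see the survey~\cite{KM2009}. The following conjecture of Holszty\'nski and Strube~\cite{HS1978} dates from 1978.

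\begin{conjecture}\label{conj:dihedral}
If $S$ generates a dihedral group $G$, then $\Cay(G,S)$ has a directed Hamilton cycle.
\end{conjecture}

Cubic Cayley graphs on dihedral groups were treated by Alspach and Zhang~\cite{AZ1989}. The cubic Cayley graphs on $\Dih(A)$ with $S\cap A=\varnothing$ are the honeycomb toroidal graphs, which are Hamiltonian by~\cite{YELM2004}; see also~\cite{Alspach2021}. Alspach, Chen and Dean~\cite{ACD2010} dealt with Cayley graphs on $\Dih(A)$ for even $|A|$, and Pastine and Jaume~\cite{PJ2012} with Cayley digraphs for which $S\cap A\neq\varnothing$. Finally, Chen, Ou, Qin, Xia and Yuan~\cite{COQXY} obtained the complete result.

\begin{theorem}\label{thm:main}
Let $G$ be a generalized dihedral group of order at least $4$, and let $S\subseteq G\setminus\{1\}$ generate $G$. Then $\Cay(G,S)$ has a directed Hamilton cycle.
\end{theorem}

\begin{corollary}\label{cor:dihedral}
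Conjecture~\ref{conj:dihedral} is true.
\end{corollary}

The proof in~\cite{COQXY} quotes the theorems of~\cite{Alspach2021,ACD2010,PJ2012}. For the remaining case it establishes a sumset theorem on the ends of Hamilton paths, by counting reduced fractions, estimating totient sums, and checking all odd moduli up to $25599$ by computer.

Here we prove Theorem~\ref{thm:main} from scratch. In the main case, two of the generators split the graph into cycles, called columns, and the other generators connect the columns in the pattern of a Cayley digraph on an abelian group. That digraph need not be Hamiltonian, but it is spanned by two directed cycles that share a path. We show that such a subgraph, suitably chosen, is enough. The construction depends on the parities of its three parts. We do not recover the sumset theorem of~\cite{COQXY} or the stronger conclusions on Hamilton paths in~\cite{ACD2010}.

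Several of the tools are borrowed. The columns, the filling operation of Lemma~\ref{lem:fill}, and the use of a second Hamilton cycle to cover an odd number of columns all appear in Alspach's proof of the cubic case~\cite[Theorem~4.1]{Alspach2021}; see also~\cite{AZ1989}. Lemma~\ref{lem:even} extends his construction for two columns, and the existence of the paths in it is essentially a special case of the results of~\cite{ACD2010}. Lemma~\ref{lem:parity} is Thomason's lollipop argument~\cite{Thomason1978} for Smith's theorem, in a bipartite form like that of Thomassen~\cite{Thomassen1996}. Haar graphs and P\'osa rotations are used as in~\cite{COQXY}. What is new is the reduction to a theta and the way thetas are lifted, in particular the double application of the parity argument in Lemma~\ref{lem:odd}.

\section{Preliminaries}\label{sec:prelim}

Abelian groups are written additively, except in Section~\ref{sec:main}. For a subset $S$ of an abelian group $A$, the \emph{Haar graph} $\Haar(A,S)$ has two vertices $x_+$ and $x_-$ for each $x\in A$. For each $x\in A$ and $s\in S$, an \emph{$s$-edge} joins $x_+$ to $(x+s)_-$. For $K\subseteq A$ we put $K_+=\{x_+\mid x\in K\}$ and $K_-=\{x_-\mid x\in K\}$. Translations by elements of $A$ are automorphisms that take $s$-edges to $s$-edges.

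Let $P$ be a path ending at $w$, and let $f$ be an edge outside $P$ that joins $w$ to a vertex $z$ of $P$. Add $f$ and delete the edge from $z$ to its successor on $P$. The result is a path with the same vertices and the same start as $P$, and it ends at that successor. We call it the \emph{rotation} of $P$ along $f$; see~\cite{Posa1976}.

\begin{lemma}\label{lem:parity}
Let $Y$ be one of the two parts of a bipartite multigraph with at least four vertices. Suppose that one vertex $v\in Y$ has valency $2$ and all other vertices of $Y$ have valency $3$. If the multigraph has a Hamilton cycle, then it has a second one.
\end{lemma}

\begin{proof}
Fix an edge $e=uv$, which lies on every Hamilton cycle. Consider the pairs $(P,f)$ in which $P$ is a Hamilton path starting at $u$ with the edge $e$, and $f$ is an edge outside $P$ at the last vertex of $P$. The two parts have equal size, so this last vertex is in $Y\setminus\{v\}$. Hence each $P$ occurs in exactly two pairs.

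If $f$ is not incident with $u$, then rotating $P$ along $f$ gives another such path, and rotating that path along the deleted edge restores $P$. So these pairs are matched in twos. The remaining pairs are therefore even in number, and they correspond bijectively to the Hamilton cycles $P+f$.
\end{proof}

A \emph{theta} in a digraph is a triple $(M,U,V)$ of disjoint directed paths, with $M$ nonempty, such that each of the concatenations $MU$ and $MV$ closes up to a directed cycle. We allow $U$ and $V$ to be empty, and cycles to have length $2$. The theta is \emph{spanning} if it contains every vertex. We write $|M|$ for the number of vertices of $M$. The first assertion of the next lemma is classical; see~\cite{HS1978}.

\begin{lemma}\label{lem:theta}
Let $Q$ be an abelian group generated by $R\subseteq Q\setminus\{0\}$, and let $g\in R$ have order $h$. Then $\Cay(Q,R)$ has a directed Hamilton path. It also has a spanning theta $(M,U,V)$ for which one of the following holds:
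\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{item:short} $|M|+|U|=h$, and $U$ is empty if $V$ is empty.
\item\label{item:long} Each of $U$ and $V$ has a subpath of the form $x,\,x+g,\ldots,x+(h-1)g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_1=g,g_2,\ldots,g_r\in R$ so that the subgroups $Q_k=\langle g_1,\ldots,g_k\rangle$ increase strictly to $Q_r=Q$. Let $W_1$ be the path $0,g,\ldots,(h-1)g$. Suppose that $W_{k-1}$ is a directed path from $0$ to $e$ with vertex set $Q_{k-1}$. Its translates by $t(e+g_k)$, for $0\leq t<|Q_k:Q_{k-1}|$, cover the cosets of $Q_{k-1}$ in $Q_k$, and $g_k$-arcs join them in this order into a path $W_k$. Thus $W_r=x_1\cdots x_n$ is a directed Hamilton path, and it is a concatenation of translates of $W_1$.

Whenever $x_i\to x_1$ and $x_n\to x_j$ are arcs with $j\leq i$, we have the spanning theta
\[
U=x_1\cdots x_{j-1},\qquad M=x_j\cdots x_i,\qquad V=x_{i+1}\cdots x_n.
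\]
If $r=1$, take $j=1$ and $i=n$; then~\ref{item:short} holds. If $r\geq2$, then $x_n+g_r$ lies in the first translate of $W_{r-1}$ and $x_1-g_r$ lies in the last. This gives such arcs with $j\leq n/2<i$. If $j>h$ and $i\leq n-h$, then~\ref{item:long} holds. If $j\leq h$, replace $i$ by $h$, which is allowed since $x_h+g=x_1$. If instead $i>n-h$, replace $j$ by $n-h+1$ and exchange the names of $U$ and $V$. In the last two cases~\ref{item:short} holds, with $|V|=n-h>0$.
\end{proof}

\section{Hamilton cycles in Haar graphs}\label{sec:haar}

This section is devoted to the following proposition, which is the heart of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:haar}
Let $A$ be a nontrivial abelian group, and let $S$ be a generating set of $A$ with $0\in S$. Then $\Gamma=\Haar(A,S)$ has a Hamilton cycle.
\end{proposition}

In Subsection~\ref{subsec:columns} we divide $\Gamma$ into columns and construct paths through them. In Subsection~\ref{subsec:lift} we lift three kinds of theta to Hamilton cycles, and then check that these kinds suffice.

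\subsection{Columns, blocks and tracks}\label{subsec:columns}

Fix a nonzero $\delta\in S$, and let $H=\langle\delta\rangle$ and $Q=A/H$. For each coset $K\in Q$, the $0$-edges and $\delta$-edges on $K_+\cup K_-$ form a cycle
\[
\ldots,\ (x-\delta)_+,\ x_-,\ x_+,\ (x+\delta)_-,\ \ldots
\]
of length $2|H|\geq4$, which we call the \emph{column} $K$. Deleting one edge shows that
\begin{equation}\label{eq:cross}
\text{the column has Hamilton paths from $x_-$ to $x_+$ and from $x_-$ to $(x-\delta)_+$.}
\end{equation}

Let $R$ be the set of nonzero images in $Q$ of elements of $S$, and let $\Sigma=\Cay(Q,R)$. For each arc $K\to K'$ of $\Sigma$, fix a \emph{label} $s\in S$ with $K'=K+s$. The $s$-edges match $K_+$ perfectly with $K'_-$. For a directed path or cycle $L$ in $\Sigma$, let $\Gamma[L]$ consist of the columns of $L$ and the matchings of its arcs. If $L$ is a cycle, then $\Gamma[L]$ is cubic.

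Given an arc $K\to K'$ with label $s$, the \emph{block} $B(x)$ of $x\in K$ is the path
\[
x_-,\quad x_+,\quad (x+s)_-,\quad (x+s-\delta)_+.
\]
The blocks partition the vertices of the two columns $K$ and $K'$.

\begin{lemma}\label{lem:fill}
Let $K\to K'$ be an arc of $\Sigma$, and let $P$ be a path or cycle in $\Gamma$. Suppose that the vertices of $P$ in these two columns are those of a nonempty set of blocks, and that $P$ contains the middle edges of these blocks. Then $P$ can be extended to cover both columns by replacing some of these middle edges with paths in $\Gamma[KK']$.
\end{lemma}

\begin{proof}
Suppose that $B(x)$ is on $P$ and $B(x+\delta)$ is not. Replace the middle edge of $B(x)$ by
\[
x_+,\quad (x+\delta)_-,\quad (x+\delta)_+,\quad (x+\delta+s)_-,\quad (x+s)_+,\quad (x+s)_-.
\]
This adds exactly the vertices of $B(x+\delta)$, and it uses the middle edge of that block. So we can go on to add $B(x+2\delta),B(x+3\delta),\ldots$ until we reach a block that is already on $P$. Doing this for every such $x$ covers both columns.
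\end{proof}

Let $L=K_1\cdots K_\ell$ be a directed path in $\Sigma$ with $\ell$ even, and group its columns into the \emph{pairs} $K_1K_2,K_3K_4,\ldots,K_{\ell-1}K_\ell$. For $x\in K_1$, the \emph{track} $T(x)$ is the path that follows $B(x)$, takes the matching edge to $K_3$, follows the block starting there, and so on, ending in $(K_\ell)_+$. The tracks are translates of each other by elements of $H$, and each has one vertex of each sign in every column of $L$. Hence they partition the vertices of $\Gamma[L]$.

\begin{lemma}\label{lem:even}
Let $L=K_1\cdots K_\ell$ be a directed cycle of even length in $\Sigma$. Let $x\in K_1$ and $w\in(K_k)_+$, where $k$ is even. If $k<\ell$, assume that $w$ is not on $T(x)$. Then $\Gamma[L]$ has a Hamilton path from $x_-$ to $w$ whose last edge lies in the column $K_k$.
\end{lemma}

\begin{proof}
There is a fixed $\tau\in H$ such that the matching of $K_\ell\to K_1$ joins the end of each track $T(y)$ to the start of $T(y+\tau)$. So this matching links the tracks into disjoint cycles $C(y)\supseteq T(y)$, one for each coset $y+\langle\tau\rangle$ in $K_1$. Since $\delta$ generates $H$, there is a least $r\geq0$ such that $w$ lies on $C(x+r\delta)$. By minimality, the cycles $C(x),C(x+\delta),\ldots,C(x+r\delta)$ are distinct.

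Start at $x_-$. For $t=0,\ldots,r-1$ in turn, go the long way round $C(x+t\delta)$ from $(x+t\delta)_-$ to $(x+t\delta)_+$, and take the $\delta$-edge to $(x+(t+1)\delta)_-$. Then follow $C(x+r\delta)$ in the direction of its tracks until $w$ is reached.

As $k$ is even, $w$ is the last vertex of a block. Hence the vertex set of this path is a union of blocks, and the path contains their middle edges. By the assumption on $w$, it contains all vertices of $T(x)$, so it meets every pair of columns. Apply Lemma~\ref{lem:fill} to each pair. The last edge lies in $K_k$ and is not affected.
\end{proof}

\subsection{Lifting a theta}\label{subsec:lift}

In the next three lemmas, $(M,U,V)$ is a spanning theta of $\Sigma$.

\begin{lemma}\label{lem:odd}
If $|M|$ is odd and $|U|$ and $|V|$ are even, then $\Gamma$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Let $K$ be the first column of $M$, and let $M'$ be the rest of $M$. Each of $M'$, $U$ and $V$ has an even number of columns. From each vertex of $K_+$ there is a \emph{$U$-route}, which follows the cycle $MU$ along a track of $M'$ and then a track of $U$, and returns to $K_-$. Empty paths are skipped here. Define \emph{$V$-routes} in the same way. Form a bipartite multigraph by adding to the cycle $K$ one new edge for each route, joining the ends of that route. Call the new edges \emph{$U$-chords} and \emph{$V$-chords}. We claim that this multigraph has a Hamilton cycle that uses chords of both kinds, but at most one chord at each vertex of $K_+$.

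First add to the cycle $K$ the $U$-chords at all but one of the vertices of $K_+$. By Lemma~\ref{lem:parity}, there is a Hamilton cycle that uses a $U$-chord and no $V$-chord. Among all such cycles choose one, $C$, with the fewest chords. Let $X$ be the set of vertices of $K_+$ whose $U$-chord is on $C$, and fix $v\in X$.

Now add to $C$ the unused column edge at each vertex of $X\setminus\{v\}$, and the $V$-chord at each vertex of $K_+\setminus X$. Lemma~\ref{lem:parity} gives a Hamilton cycle $C'\neq C$ in the resulting multigraph. It agrees with $C$ at $v$, so it uses a $U$-chord. By construction, it has at most one chord at each vertex of $K_+$. Suppose that it uses no $V$-chord. Then it has the same chords as $C$, by the choice of $C$. So the symmetric difference of $C$ and $C'$ is a nonempty set of column edges meeting every vertex an even number of times, and must be the whole cycle $K$. This is impossible, as $C$ and $C'$ agree at $v$. The claim follows.

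Replace each chord of $C'$ by its route. These routes start at distinct vertices of $K_+$, so they use distinct tracks of $M'$. Routes of the same kind are translates of each other, so they also use distinct tracks of $U$ or of $V$. We obtain a cycle in $\Gamma$ that covers $K$ and meets each nonempty one of $M'$, $U$ and $V$ in a nonempty union of tracks. Applying Lemma~\ref{lem:fill} to every pair of columns turns it into a Hamilton cycle.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $|M|+|U|$ is even and $V$ is nonempty, with $|V|\geq2$ if $|M|$ is odd. Then $\Gamma$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Let $L=K_1\cdots K_\ell$ be the cycle $MU$, with $M=K_1\cdots K_m$, and fix $x\in K_1$. Leave $(K_m)_+$ along the cycle $MV$, cover the columns of $V$ one at a time, and return to $(K_1)_-$. By~\eqref{eq:cross}, in each column we may choose whether to shift the exit by $-\delta$. Hence there is $y\in K_m$ such that every vertex of
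\[
E=\{(y+t\delta)_+\mid 0\leq t\leq|V|\}
\]
is joined to $x_-$ by a path whose interior covers exactly the columns of $V$. It suffices to find a Hamilton path of $\Gamma[L]$ from $x_-$ to a vertex of $E$.

If $m$ is even, then one of the two vertices $y_+$ and $(y+\delta)_+$ is not on $T(x)$, and Lemma~\ref{lem:even} gives the path.

If $m$ is odd, let $K_k\to K_m$ be the arc of $L$ entering $K_m$, and let $s$ be its label. Then $k$ is $m-1$ or $\ell$, and so is even. Choose $z\in\{y+\delta,y+2\delta\}$ such that $w=(z-s)_+$ is not on $T(x)$, and let $P$ be the path from $x_-$ to $w$ given by Lemma~\ref{lem:even}. Its last edge lies in $K_k$, so the edge $wz_-$ is not on $P$. The rotation of $P$ along this edge ends at one of the other two neighbors of $z_-$ in $\Gamma[L]$. These are $z_+$ and $(z-\delta)_+$, and both lie in $E$ because $|V|\geq2$.
\end{proof}

\begin{lemma}\label{lem:two}
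If each of $U$ and $V$ has a subpath that closes up to a directed cycle of even length in $\Sigma$, then $\Gamma$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Any $-$ vertex of the first column of $U$ is joined to any $+$ vertex of its last column by a path covering exactly the columns of $U$. Indeed, use~\eqref{eq:cross} to cover the columns before the given subpath, working forwards from the first vertex, and those after it, working backwards from the second. Then connect the two pieces by Lemma~\ref{lem:even} with $k=\ell$. The same holds for $V$.

Deleting the $\delta$-edges at two vertices of $K_-$ splits a column $K$ into two paths, which start at these vertices and end in $K_+$. Doing this successively in the columns of $M$ covers $\Gamma[M]$ by two disjoint paths $P_1$ and $P_2$, each from a $-$ vertex of the first column to a $+$ vertex of the last. Join the end of $P_1$ to the start of $P_2$ through $U$, and the end of $P_2$ to the start of $P_1$ through $V$.
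\end{proof}

\begin{proof}[\rm\textbf{Proof of Proposition~\ref{prop:haar}}]
If $Q$ is trivial, then the only column is a Hamilton cycle. Otherwise, since $R$ generates $Q$, we can choose $g\in R$ whose order $h$ has the same parity as $|Q|$. Let $(M,U,V)$ be the theta given by Lemma~\ref{lem:theta}.

Suppose that $|Q|$ is odd. If $|M|$ is even, then we may name the other two paths so that $|U|$ is even and $|V|$ is odd, and Lemma~\ref{lem:tail} applies. If $|M|$ is odd, then $|U|$ and $|V|$ have the same parity. If both are even, use Lemma~\ref{lem:odd}. If both are odd, then $|M|+|U|\neq h$, so Lemma~\ref{lem:theta}\ref{item:long} gives $|V|\geq h\geq2$, and Lemma~\ref{lem:tail} applies.

Suppose that $|Q|$ is even. In case~\ref{item:long} of Lemma~\ref{lem:theta}, use Lemma~\ref{lem:two}. In case~\ref{item:short}, both $|M|+|U|$ and $|V|$ are even, so Lemma~\ref{lem:tail} applies unless $U$ and $V$ are empty. If they are, then $M=K_1\cdots K_\ell$ is a directed Hamilton cycle of $\Sigma$ of even length. Lemma~\ref{lem:even} gives a Hamilton path of $\Gamma$ from a vertex of $(K_1)_-$ to its neighbor in $(K_\ell)_+$, and this path closes up to a Hamilton cycle.
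\end{proof}

\section{Proof of main results}\label{sec:main}

The second case below is the theorem of Pastine and Jaume~\cite{PJ2012}. We include a proof for completeness.

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
Let $G=\Dih(A)$, with $A$ written multiplicatively. Each element of $G\setminus A$ is an involution that inverts $A$.

Suppose first that $S\cap A=\varnothing$, so that $\Cay(G,S)$ is a graph. Fix $\sigma\in S$ and write $S=S_0\sigma$. Then $S_0$ contains the identity and generates $A$. Since $(s\sigma)x^{-1}=(sx)\sigma$ for $s,x\in A$, the map $x_+\mapsto x^{-1}$, $x_-\mapsto x\sigma$ is an isomorphism from $\Haar(A,S_0)$ to $\Cay(G,S)$. Proposition~\ref{prop:haar} gives a Hamilton cycle, which we may traverse in either direction.

Now suppose that $S\cap A\neq\varnothing$, and let $N=\langle S\cap A\rangle$, a normal subgroup of $G$. By Lemma~\ref{lem:theta}, $\Cay(N,S\cap A)$ has a directed Hamilton path $b_1\cdots b_n$, where $n\geq2$. The group $G/N$ has even order $m$ and is generated by the image of $S\setminus A$. Either $m=2$ or the first case applies to $G/N\cong\Dih(A/N)$, so the corresponding Cayley graph of $G/N$ has a Hamilton path. Thus there are $\sigma_1,\ldots,\sigma_{m-1}\in S\setminus A$ such that the elements
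\[
v_{t,p}=\sigma_t\cdots\sigma_1b_p\qquad(0\leq t<m,\ 1\leq p\leq n)
\]
list $G$ without repetition. There are arcs in both directions between $v_{t-1,p}$ and $v_{t,p}$. Since each $\sigma_t$ inverts $A$, we have $v_{t,p}\to v_{t,p+1}$ for even $t$, and $v_{t,p+1}\to v_{t,p}$ for odd $t$. Hence $G$ is partitioned by the directed cycles
\[
v_{t,1}\to\cdots\to v_{t,n}\to v_{t+1,n}\to\cdots\to v_{t+1,1}\to v_{t,1}\qquad(t=0,2,\ldots,m-2).
\]
For each odd $t<m-1$, replace the arcs $v_{t,2}\to v_{t,1}$ and $v_{t+1,1}\to v_{t+1,2}$ by $v_{t,2}\to v_{t+1,2}$ and $v_{t+1,1}\to v_{t,1}$. Each replacement merges one of these cycles with the next, and the result is a directed Hamilton cycle.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:dihedral}}]
Theorem~\ref{thm:main} covers $\Dih(A)$ for every nontrivial cyclic group $A$. For the group of order $2$, the two arcs form the required cycle.
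\end{proof}

\section*{AI Declaration}

The proof and the text were produced by Claude, an AI model. No step of the proof relies on a computer calculation.

\end{document}
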